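# Birationality of Berglund–Hübsch–Krawitz mirrors, directly from the definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly proved that two Calabi–Yau orbifolds of Berglund–Hübsch type with the same symmetry group have birational mirrors. We give a short, self-contained proof that reads the invariant monomials of the mirror directly from Krawitz's definition of the dual group. It uses no fans, Fermat covers or duality theory. We also show that equal groups force equal weights, which answers a question left open by Kelly.

## 1. The theorem

Fix $n\ge 1$. Exponents of monomials in $x_0,\dots,x_n$ are written as rows, and exponents of monomials in $y_0,\dots,y_n$ as columns. Let $\mathbf 1$ be the row $(1,\dots,1)$. For a vector $t$, let $\mathbf e(t)$ be the diagonal matrix with entries $\exp(2\pi i t_j)$.

Let $A=(a_{ij})$ be an $(n+1)\times(n+1)$ matrix of nonnegative integers with $\det A\neq0$. Put
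$$
F_A=\sum_{\text{rows } s \text{ of } A}x^s,\qquad F_{A^T}=\sum_{\text{columns } m \text{ of } A}y^m .
$$
These polynomials have degree $1$ for the rational weights
$$
q=A^{-1}\mathbf 1^T\qquad\text{and}\qquad r=\mathbf 1A^{-1}
$$
respectively. As always in the Berglund–Hübsch–Krawitz (BHK) construction [BH, Kr], the entries of $q$ and $r$ are positive. This is needed to define the weighted projective spaces $\mathbb P(q)$ and $\mathbb P(r)$, in which denominators are understood to be cleared.

Let $G$ be a group of diagonal matrices that fixes $F_A$, or equivalently fixes each of its monomials. Krawitz's dual group is
$$
G^T=\{\mathbf e(sA^{-1}) : s\in S\},\qquad\text{where}\quad S=\{s\in\mathbb Z^{n+1} : x^s\text{ is } G\text{-invariant}\}. \tag{1}
$$
This is the definition in [Ke, §2.2], where $\mathbf e(sA^{-1})$ is written $\prod_i(\rho_i^T)^{s_i}$. The group $G^T$ is finite and fixes $F_{A^T}$. The *BHK mirror* of $Z_{A,G}=\{F_A=0\}/G$ is
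$$
Z_{A^T,G^T}=\{F_{A^T}=0\}/G^T\ \subset\ \mathbb P(r)/G^T .
$$
One often divides by $G^T/\langle\mathbf e(r)\rangle$ instead. The quotient is the same, because $\mathbf e(r)$ acts trivially on $\mathbb P(r)$.

Call $(A,G)$ a *Calabi–Yau pair* if $F_A$ is singular only at the origin, $\sum_j q_j=1$, and $\mathbf e(q)\in G\subset SL_{n+1}(\mathbb C)$.

**Theorem 1** (Kelly [Ke, Theorem 1.1]). *Let $(A,G)$ and $(A',G')$ be Calabi–Yau pairs. If $G=G'$, then the mirrors $Z_{A^T,G^T}$ and $Z_{(A')^T,(G')^T}$ are birational.*

## 2. Earlier proofs, and what is new

**Shoemaker** [Sh] proved the theorem under the additional hypothesis $q=q'$. He constructs a fan for $\mathbb P(q)/G$ and a dual fan, and proves that the dual fan produces the BHK mirror.

**Kelly** [Ke] removed that hypothesis. He covers both mirrors by one Fermat variety using Shioda maps, and invokes Bini's theorem [Bi] that these maps are birational to quotient maps. He then compares the covering groups through a bilinear pairing.

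**Clarke** [Cl] gave the simplest complete proof that I know of. It has four stages:

1. Use Pontryagin duality to factor the exponent matrix through the character lattice of $(\mathbb C^*)^{n+1}/G$.
2. Transpose the factorization, define a dual group as the kernel of the resulting map of tori, and observe that the two dual potentials agree on a common torus.
3. Match the two $\mathbb C^*$-actions by a rank count on "weight vectors".
4. Prove, in an appendix, that the new dual group equals Krawitz's. This uses a natural isomorphism between dual character lattices and kernels of exponential maps.

His framework also allows non-square exponent matrices, which lie outside Theorem 1.

**Belavin and Gepner** [BG, §3] give a short argument for threefolds with $q=q'$. They note that the monomial substitution with matrix $A(A')^{-1}$ matches the two mirror polynomials and their scalings. The exponents are fractional, however, and the groups do not enter their argument. It therefore does not show that the substitution gives a well-defined, generically one-to-one map of the quotients. The groups cannot be ignored: for $A=A'=5I$, two different groups give the Fermat quintic and the mirror quintic, which are not birational.

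Related work includes Borisov's lattice description of BHK duality [Bo] and the derived equivalences of [FK, DFK].

**What is new.** The theorem is Kelly's. The common open set used below is the one found by Shoemaker and Clarke, and the lattice $N$ below occurs in [Bo, Cl]. The contribution here is a shorter complete proof.

Shoemaker, Kelly and Clarke each give a second description of the *group* $G^T$, and must then prove that it agrees with (1). This step can be dropped. A quotient is determined by its invariant *functions*, and (1) lists the elements of $G^T$, so a monomial can be tested for invariance directly. Doing so removes Clarke's stages 1 and 4. Stages 2 and 3 become the substitution $m=Av$ and the identity $rA=\mathbf 1$. The whole proof is Section 3, and it quotes no result about BHK duality, toric varieties or Shioda maps.

Separately, Proposition 3 shows that $G=G'$ implies $q=q'$. I have not found this in the literature.

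## 3. The proof

Let
$$
N=\{\text{columns } v\in\mathbb Q^{n+1} : sv\in\mathbb Z\text{ for all }s\in S\}\ \supset\ \mathbb Z^{n+1}.
$$
Let $\mathbb C[N]$ be the ring with basis the formal monomials $u^v=u_0^{v_0}\cdots u_n^{v_n}$ for $v\in N$, graded by $\deg u^v=\mathbf 1v$. **This graded ring depends only on $G$.**

**Proposition 2.** *For any pair $(A,G)$ as in Section 1, Calabi–Yau or not, the open set $U\subset Z_{A^T,G^T}$ where $y_0\cdots y_n\ne0$ is isomorphic to the spectrum of the degree-zero part of*
$$
\mathbb C[N]/(u_0+\dots+u_n).
$$

*Proof.* Write $F=F_{A^T}$ and $L=\mathbb C[y_0^{\pm1},\dots,y_n^{\pm1}]$, graded by $\deg y^m=rm$. By the definition of the quotient, $U$ is the spectrum of the degree-zero part of $(L/FL)^{G^T}$. Averaging over $G^T$ shows that $(L/FL)^{G^T}=L^{G^T}/FL^{G^T}$.

The element $\mathbf e(sA^{-1})$ multiplies $y^m$ by $\exp(2\pi i\,sA^{-1}m)$. So $L^{G^T}$ has as a basis the Laurent monomials $y^m$ with $A^{-1}m\in N$. Every $v\in N$ arises in this way, because the rows of $A$ lie in $S$ and so $m=Av$ is an integer vector. Hence
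$$
\mathbb C[N]\longrightarrow L^{G^T},\qquad u^v\longmapsto y^{Av} \tag{2}
$$
is a ring isomorphism. It sends $u_0+\dots+u_n$ to $F$, and it preserves degrees because $rAv=\mathbf 1v$. ∎

*Proof of Theorem 1.* By Proposition 2, the open sets $U$ of the two mirrors are isomorphic. It remains to check that $U$ is dense, that is, that no variable $y_i$ divides $F_{A^T}$. If $y_i$ did, then $a_{ij}\ge1$ for all $j$. Since $\sum_j a_{ij}q_j=1=\sum_jq_j$ and every $q_j$ is positive, row $i$ of $A$ would equal $\mathbf 1$. Then $r=\mathbf 1A^{-1}$ would be the $i$-th standard basis vector, contradicting the positivity of $r$. The same argument applies to $A'$. ∎

## 4. Complements

Nothing in this section is needed for the proof above.

### Stacks

The group generated by $G^T$ and the weighted scalings is a subgroup of $(\mathbb C^*)^{n+1}$, so it acts freely where $y_0\cdots y_n\neq0$. Thus $U$ is also a dense open substack of the mirror orbifold. Theorem 1 therefore holds whether the mirrors are regarded as varieties or as stacks.

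### The Fermat model

Kelly also exhibits a quotient of a Fermat variety that is birational to the mirrors. This follows at once, because Proposition 2 does not need the Calabi–Yau condition.

Choose $d\ge1$ with $g^d=1$ for all $g\in G$. Then $G$ fixes $F_{dI}=\sum_j x_j^d$, and no variable divides this polynomial. Applying Proposition 2 to both $(A,G)$ and $(dI,G)$ shows that the mirror of a Calabi–Yau pair $(A,G)$ is birational to
$$
\{y_0^d+\dots+y_n^d=0\}\,/\,\{\mathbf e(s/d):s\in S\},
$$
where the hypersurface lies in $\mathbb P^n$.

### The explicit map

Write $z_0,\dots,z_n$ for the coordinates of the second mirror. By (2), the birational map acts on invariant monomials by
$$
z^m\longmapsto y^{A(A')^{-1}m}.
$$
So the substitution of [BG] does define a birational map of the quotients when $G=G'$.

In the example of [Ke, §5], the mirror polynomials are
$$
y_0^8+y_1^8+y_2^4+y_3^3+y_4^6\qquad\text{and}\qquad z_0^8+z_1^8+z_2^4+z_3^3z_4+z_4^4 .
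$$
The map is
$$
(z_0:\dots:z_4)=(y_0:y_1:y_2:y_3y_4^{-1/2}:y_4^{3/2}).
$$
The two choices of $y_4^{1/2}$ give points that differ by $\operatorname{diag}(1,1,1,-1,-1)$. This is the element of $(G')^T$ that (1) attaches to the invariant monomial $x_4^6$.

### Equal groups force equal weights

Kelly [Ke, §1] leaves open whether Theorem 1 strictly generalizes Shoemaker's theorem, since no example with $G=G'$ and $q\ne q'$ was known. There is no such example.

**Proposition 3.** *If $(A,G)$ and $(A',G)$ are Calabi–Yau pairs, then $q=q'$.*

*Proof.* The element $\mathbf e(q')\in G$ fixes every monomial of $F_A$, so $Aq'$ is an integer vector. Its entries are positive, because $q'$ is positive and $A$ is nonnegative with no zero row. Hence
$$
w=A(q'-q)=Aq'-\mathbf 1^T
$$
has nonnegative entries. On the other hand, $rw=\mathbf 1(q'-q)=1-1=0$. Since $r$ is positive, $w=0$, and so $q'=q$. ∎

The theorems of Shoemaker and Kelly are therefore equivalent.
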